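# An elementary proof of non-collapsing for Ricci shrinkers with bounded curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Dong and Li that a curvature bound controls the entropy of a simply connected Ricci shrinker with finite second homotopy group. The same argument covers their extension to smooth metric measure spaces. It uses no collapsing theory, no limit spaces and no Ricci flow.

## 1. Introduction

A complete Riemannian manifold $(M^n,g)$ with a smooth function $f$ is called a *Ricci shrinker* if
$$\mathrm{Rc}+\nabla^2f=\tfrac12 g. \tag{1.1}$$
After adding a constant to $f$, one has
$$R+|\nabla f|^2=f, \tag{1.2}$$
and the *entropy* is then $\boldsymbol\mu(g)=\log\int_M(4\pi)^{-n/2}e^{-f}\,dV_g$.

Shrinkers model singularities of the Ricci flow. Their compactness theory assumes a lower bound on the entropy, which amounts to a lower bound on the volume of a unit ball centered at a minimum of $f$; see [LLW21]. One would like to know when such a bound is automatic.

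For closed manifolds, Petrunin, Rong and Tuschmann [PRT99] showed that positive pinching rules out stable collapse. Fang and Rong [FR99] and Petrunin and Tuschmann [PT99] obtained non-collapsing for simply connected, positively pinched manifolds with finite $\pi_2$. The result of [PT99] requires only $\mathrm{Rc}\ge\kappa>0$ and $\sec\le1$. Dong and Li carried this method over to shrinkers.

**Theorem 1.1** (Dong–Li [DL24]). *If a Ricci shrinker $(M^n,g,f)$ satisfies $|\mathrm{Rm}|\le A$, $\pi_1(M)=0$ and $|\pi_2(M)|<\infty$, then*
$$\boldsymbol\mu(g)\ge-C(n,A).$$

The proof in [DL24] applies the fibration theorems of [Fu88, CFG92] to a collapsing sequence. It constructs torus actions and invariant metrics, and identifies the actions along the sequence. It then unwraps a circle to obtain a noncompact limit space, on which O'Neill's formula leads to a contradiction.

We work instead on a single manifold. Suppose that its frame bundle contains a very short loop $\gamma$ that cannot be contracted through short loops. A disk spanning $\gamma$ determines an integral $2$-cycle $z$ in the nerve of a cover by boundedly many small balls. We evaluate cocycles on $z$ in two ways.

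1. The second variation formula gives $|\int_\gamma\alpha|\le C\,\ell(\gamma)\sup|d\alpha|$ for every $1$-form $\alpha$, where $\ell$ denotes length. Since closed $2$-forms are exact, all periods of $z$ are small. They are integers, so they vanish.
2. Short loops commute, and this yields an additive real function $\chi$ on them with $\chi(\gamma)=1$. Its values on the triangles of the nerve form a cocycle whose period on $z$ is $-1$.

The argument needs no derivatives of the curvature and only one inequality in (1.1). It therefore applies directly to the following class, which [DL24] treats by an additional smoothing with the Ricci flow.

**Definition 1.2.** For $\kappa>0$, the class $\mathcal N(n,A,\kappa)$ consists of the $(M^n,g,f,p)$ such that:

- (i) $(M,g)$ is smooth and complete, with $|\mathrm{Rm}|\le A$;
- (ii) $f\in C^2(M)$ has minimum $f(p)=0$, and $|\nabla^2f|\le A$;
- (iii) $\mathrm{Rc}+\nabla^2f\ge\kappa g$;
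- (iv) $\pi_1(M)=0$ and $\pi_2(M)$ is finite.

**Theorem 1.3** (Dong–Li [DL24]). *Every $(M^n,g,f,p)\in\mathcal N(n,A,\kappa)$ satisfies*
$$\mathrm{Vol}_g\,B(p,1)\ge v(n,A,\kappa)>0.$$

Several ideas below are borrowed, although we prove what we use. The product of short loops and the choice of short generators are Gromov's [Gr78, BK81]. The passage to the frame bundle follows [Fu88]; for the use of its parallelism, compare [GMR90]. Proposition 4.2 is an elementary counterpart of Rong's observation that simply connected manifolds collapse along tori [Ro96]. Our final cocycle stands in for the Euler class of the torus bundle in [PRT99, FR99, PT99], where the plan of playing that class against positive curvature originates. Lemmas 2.1 and 2.2 adapt standard arguments; see [FMZ08, CZ10].

Section 2 fixes notation and records two consequences of the second variation formula. Section 3 shortens long paths by controlled homotopies. Section 4 constructs $\chi$, and Section 5 proves both theorems.

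## 2. Preliminaries

Fix $(M,g,f,p)\in\mathcal N(n,A,\kappa)$. A constant is *uniform* if it depends only on $n,A,\kappa$. The letter $C$ denotes uniform constants, and any further dependence is indicated. Taking the product with $(\mathbb R^2,\kappa|y|^2/2)$ if necessary, we may assume $n\ge3$. By (ii),
$$|\nabla f|(x)\le A\,d(p,x). \tag{2.1}$$

Paths and homotopies are Lipschitz. Two paths are *$N$-homotopic* if, suitably parametrized, they are joined by an $N$-Lipschitz homotopy on $[0,1]^2$ with fixed endpoints. Such a homotopy has area at most $N^2$, and its paths have length at most $N$. Two parametrizations of one path are joined by interpolating arclength. Hence a chain of $k$ such homotopies gives an $N'(k,N)$-homotopy.

**Lemma 2.1.** *Let $T\ge2$, and let $\beta:[0,T]\to M$ be a $C^2$ curve with $\beta(0)=p$, $\frac12\le|\beta'|\le2$ and $|\nabla_t\beta'|\le T^{-2}$. Suppose that*
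$$\int_0^T\Big(|W'|^2-\mathrm{Rm}(W,\beta',\beta',W)+2T^{-2}|W|^2\Big)dt\ge0 \tag{2.2}$$
*for all fields $W$ along $\beta$ vanishing at the ends. Then $\langle\nabla f,\beta'(T)\rangle\ge\kappa T/4-C$.*

*Proof.* Let $\eta=\min\{t,1,T-t\}$, and sum (2.2) over $W=\eta X_i$ for a parallel orthonormal frame $X_i$. This gives $\int\eta^2\,\mathrm{Rc}(\beta',\beta')\le C$. Since the curvature is bounded on the two end intervals, $\int\mathrm{Rc}(\beta',\beta')\le C$. By (2.1), $|\nabla f|\le2AT$ along $\beta$. Therefore
$$\langle\nabla f,\beta'(T)\rangle=\int_0^T\Big(\nabla^2f(\beta',\beta')+\langle\nabla f,\nabla_t\beta'\rangle\Big)dt\ge\frac{\kappa T}4-C.\qquad\square$$

**Lemma 2.2.** *There is a uniform $D_0$ such that $B(p,D)\hookrightarrow M$ induces isomorphisms on homotopy groups for all $D>D_0$.*

*Proof.* Minimizing geodesics satisfy (2.2). By Lemma 2.1 and the first variation formula, the flow of $-\nabla f$ decreases $d(p,\cdot)$ at rate at least $1$ outside a ball $B(p,D_0)$ of uniform radius. So the flow maps $B(p,D)$ into itself, and carries each compact set into it in finite time. $\square$

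Let $P$ be the universal cover of the oriented orthonormal frame bundle of $M$, with projection $\pi:P\to M$. Since $M$ is simply connected, the fibers are connected. They are copies of $\mathrm{SO}(n)$ or $\mathrm{Spin}(n)$, and $\mathrm{Spin}(n)$ acts transitively on each. Fix $u_0\in\pi^{-1}(p)$, and put $P_D=\pi^{-1}(B(p,D))$.

As $\pi_2(\mathrm{SO}(n))=0$, the group $\pi_2(P)$ injects into $\pi_2(M)$ and is finite. Lemma 2.2, the homotopy sequence and the Hurewicz theorem give
$$\pi_1(P_D)=0,\qquad H^2(P_D;\mathbb R)=0\qquad(D>D_0). \tag{2.3}$$

The solder form and the Levi-Civita connection form together make a coframe
$$\omega:TP\to\mathbb R^n\oplus\mathfrak{so}(n)=\mathbb R^m.$$
Declare it orthonormal. Then $P$ is complete, and $\pi$ is a Riemannian submersion whose fibers carry a fixed bi-invariant metric. The structure equations give
$$|d\omega|\le C. \tag{2.4}$$

## 3. Shortening of paths under the Bakry–Émery condition

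By Lemma 2.1, a long geodesic from $p$ that ends near $p$ is unstable. A penalty term turns this into a definite gain in length.

**Lemma 3.1.** *For each $D$ there is $L_0=L_0(D)$ with the following property. Every path of length at most $T_0$ from $p$ to a point of $B(p,D)$ is $N(D,T_0)$-homotopic to a path of length at most $L_0$.*

*Proof.* Let $\sigma:[0,T]\to M$ be such a path, with unit speed and $T\ge L_0\ge5$. Jacobi field comparison gives a uniform $\rho\in(0,1)$ with these properties:

- Each $\exp_x$ is a local diffeomorphism on $\{|v|<2\rho\}$. In the pulled-back metric, $q(v)=|v|^2/2$ satisfies $|\nabla q|=|v|$ and $\nabla^2q\le2$.
- For a field $V$ along $\sigma$ with $|V|\le\rho$, the curve $\beta_V=\exp_\sigma V$ satisfies $C^{-1}(1+|V'|)\le1+|\beta_V'|\le C(1+|V'|)$.

Among $H^1$ fields with $|V|\le\rho$ and $V(0)=V(T)=0$, minimize
$$F(V)=\int_0^T\Big(|\beta_V'|^2+T^{-2}|V|^2\Big)dt.$$
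The direct method gives a minimizer $V$; write $\beta=\beta_V$. Since $F(V)\le F(0)=T$, we have $\|V'\|_2^2\le CT$. After reparametrizing proportionally to $\int(1+|V'|)\,dt$, the map $\exp_\sigma(sV)$ is a $CT$-homotopy from $\sigma$ to $\beta$.

Suppose that $\max|V|<\rho$ and $\int|\beta'|^2\ge T/2$. Then all small variations $\exp_\beta(sW)$ are admissible. The first variation gives $\nabla_t\beta'=T^{-2}\nabla q$, where $\nabla q$ is taken at $V(t)$ and pushed forward by $\exp_{\sigma(t)}$. Thus $\beta$ is $C^2$ and $|\nabla_t\beta'|\le T^{-2}$. Its speed varies by at most $1/T$ and has mean square in $[\frac12,1]$, so it stays in $[\frac12,2]$. The second variation gives (2.2). Lemma 2.1 and (2.1) now yield $\kappa T/4-C\le2AD$, which is false if $L_0$ is large.

Hence either $\int|\beta'|^2<T/2$ or $\max|V|=\rho$. In the second case $\rho^2\le2\|V\|_2\|V'\|_2$, so $\|V\|_2^2\ge1/(CT)$. In both cases
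$$\ell(\beta)^2\le T\int|\beta'|^2\le T^2-\frac1{CT^2}.$$
After at most $CT_0^4$ repetitions the length is at most $L_0$. $\square$

**Proposition 3.2.** *For each $D$ there are $L=L(D)\ge1$ and $N=N(D)\ge2L$ with the following property. Every path in $P$ of length at most $2L$ from $u_0$ to a point of $P_D$ is $N$-homotopic to a path of length at most $L$.*

*Proof.* Put $L=L_0(D)+\operatorname{diam}\mathrm{Spin}(n)$. Here "bounded" refers to bounds in terms of $n,A,\kappa,D$.

Write the path as $x(t)k(t)$, with $x$ horizontal, $k(t)\in\mathrm{Spin}(n)$ and $k(0)=1$. The square $x(t_1)k(t_2)$ gives a bounded homotopy to $x$ followed by a path in a fiber.

Shorten $\pi\circ x$ by Lemma 3.1, and lift each path of that homotopy horizontally from $u_0$. The vertical part of the variation field of the lifts is an integral of the curvature, so the lifted homotopy has bounded Lipschitz constant. Its endpoint moves in one fiber. We arrive at a horizontal path of length at most $L_0$, followed by a path of bounded length in that fiber.

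Finally, $\mathrm{Spin}(n)$ is a fixed compact simply connected manifold. By the Arzelà–Ascoli theorem, a path of bounded length in it is boundedly homotopic to a minimizing geodesic. Apply this to the path in the fiber. $\square$

**Corollary 3.3.** *There is a uniform $D_1>D_0$ such that*
$$\Big|\int_\gamma\alpha\Big|\le C\,\ell(\gamma)\sup_{P_{D_1}}|d\alpha|$$
*for every smooth $1$-form $\alpha$ on $P_{D_1}$ and every loop $\gamma$ at $u_0$ with $0<\ell(\gamma)\le1$.*

*Proof.* Take $L=L(1)$, $N=N(1)$ and $D_1>\max\{D_0,N\}$. Let $S<\infty$ be the supremum of $|\int_\sigma\alpha|$ over loops $\sigma$ at $u_0$ of length at most $L$. For any such loop, $\sigma^2$ is $N$-homotopic to another one, and the homotopy lies in $P_{D_1}$. Stokes' theorem gives
$$2S\le S+N^2\sup|d\alpha|.$$
So $S\le N^2\sup|d\alpha|$. Apply this to $\gamma^j$ with $j=\lfloor L/\ell(\gamma)\rfloor$. $\square$

## 4. Short loops in the frame bundle

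For $u\in P$ and $a\in\mathbb R^m$, let $t\mapsto E_u(ta)$ be the integral curve from $u$ of the vector field $\omega^{-1}(a)$. It has speed $|a|$.

**Lemma 4.1.** *Along any curve $(u(s),a(s))$ with $|a|\le1$,*
$$\Big|\omega\Big(\frac d{ds}E_u(a)\Big)-\omega(u')-a'\Big|\le C|a|\,\big(|u'|+|a'|\big). \tag{4.1}$$

*Proof.* On the surface $E_{u(s)}(ta(s))$ we have $\omega(\partial_t)=a$. So $w=\omega(\partial_s)$ satisfies $\partial_tw=a'+d\omega(\partial_t,\partial_s)$, with $w=\omega(u')$ at $t=0$. By (2.4), the last term is at most $C|a||w|$. Apply Gronwall's inequality. $\square$

Fix a uniform $\delta<1$ with $C\delta\le1/10$ in (4.1). On $B_\delta\subset\mathbb R^m$, the form $E_u^*\omega$ is within $1/10$ of the identity. Thus $E_u$ is a local diffeomorphism there. Paths from $u$ of length at most $\delta/2$, and homotopies of such paths, lift to $B_\delta$ starting at $0$. Put
$$\Lambda_u=\{a\in B_\delta:E_u(a)=u\}.$$
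This set is closed and discrete in $B_\delta$. Each $a\in\Lambda_u$ gives a closed integral curve $\gamma_a(t)=E_u(ta)$, $0\le t\le1$.

For a loop $\sigma$ at $u$ of length at most $\delta/2$, let $[\sigma]\in\Lambda_u$ be the endpoint of its lift. Straightening the lift deforms $\sigma$ to $\gamma_{[\sigma]}$ through loops of length at most $2\ell(\sigma)$. Define $a*b=[\gamma_a\gamma_b]$. Then $[\sigma\tau]=[\sigma]*[\tau]$ whenever $\ell(\sigma\tau)\le\delta/4$.

Consequently, if $\sum|a_i|\le\delta/4$, the product $a_1*\dots*a_l$ is independent of bracketing and has norm at most $2\sum|a_i|$. In this range the inverse of $a$ is $-a$ and its $j$-th power is exactly $ja$, because $\gamma_a$ is a periodic integral curve. The lift of $\gamma_b$ from $a$ has velocity within $|b|/4$ of $b$, so
$$|a*b-a-b|\le|b|/4. \tag{4.2}$$

We next move the base point. The set $\mathcal I=\{(u,a):a\in\Lambda_u\}$ is the preimage of the diagonal under the local diffeomorphism $(u,a)\mapsto(u,E_u(a))$. So it is closed in $P\times B_\delta$, and $\mathcal I\to P$ is a local diffeomorphism. We call path lifting in $\mathcal I$ *continuation*. For a free homotopy $\sigma_s$ of loops of length at most $\delta/2$, the element $[\sigma_s]$ is continuous in $s$, and hence is the continuation of $[\sigma_0]$.

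Along curves in $\mathcal I$, (4.1) gives $|a'|\le C|a||u'|$. Therefore $a$ can be continued along any path of length $T$ with $e^{CT}|a|<\delta$, and its norm grows by a factor of at most $e^{CT}$.

Write $\Lambda=\Lambda_{u_0}$ and $U=P_{D_1+1}$. Let $\mathcal L(r)$ be the set of loops of length at most $r$ based in $U$.

**Proposition 4.2.** *There are a uniform $r\in(0,\delta/4]$ and a map $\mathcal L(r)\to\Lambda$, $\sigma\mapsto\langle\sigma\rangle$, such that:*

- *(a) $|\langle\sigma\rangle|\le C\ell(\sigma)$, and $\langle\sigma\rangle=[\sigma]$ for loops at $u_0$;*
- *(b) $\langle\sigma\rangle$ is invariant under free homotopies in $\mathcal L(r)$;*
- *(c) $\langle\sigma\tau\rangle=\langle\sigma\rangle*\langle\tau\rangle$ for loops $\sigma,\tau$ with $\sigma\tau\in\mathcal L(r)$.*

*In particular, $a*b=b*a$ for all $a,b\in\Lambda$ with $|a|+|b|\le r$.*

*Proof.* Take $L,N$ from Proposition 3.2 with $D=D_1+1$. Let $a\in\Lambda$ satisfy $e^{CN}|a|<\delta$. Then $a$ can be continued along every path from $u_0$ of length at most $N$. By the monodromy theorem, $N$-homotopic paths give the same result.

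We claim that $a$ can be continued along every path in $U$ from $u_0$, with the same result as along some path of length at most $L$. Cut the path into pieces $\sigma_1,\sigma_2,\dots$ of length at most $L$. Suppose that continuation along $\sigma_1\cdots\sigma_i$ agrees with continuation along a path $\tau_i$ of length at most $L$. Since $\ell(\tau_i\sigma_{i+1})\le2L$, we can continue further along $\sigma_{i+1}$. Proposition 3.2 replaces $\tau_i\sigma_{i+1}$ by an $N$-homotopic path $\tau_{i+1}$ of length at most $L$. This proves the claim.

Since $U$ is simply connected, $a$ extends to a unique continuous section $u\mapsto a(u)$ of $\mathcal I$ over $U$, and $|a(u)|\le C|a|$.

Any $u\in U$ is joined to $u_0$ by a path in $U$ of uniformly bounded length. For $\sigma\in\mathcal L(r)$ based at $u$, with $r$ small, continue $[\sigma]$ along this path. We obtain an element $a\in\Lambda$ with $|a|\le C\ell(\sigma)$ and $a(u)=[\sigma]$. It is unique, because sections that agree at one point agree everywhere. Set $\langle\sigma\rangle=a$.

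Properties (a) and (b) follow from the construction. For (c), the continuous sections $a(u)*b(u)$ and $(a*b)(u)$ agree at $u_0$, hence on $U$. Finally, $\gamma_a\gamma_b$ and $\gamma_b\gamma_a$ differ by a rotation of the parameter, so (b) gives $a*b=b*a$. $\square$

**Proposition 4.3.** *There is a uniform $r_1\in(0,r]$ with the following property. If $b$ is a shortest nonzero element of $\Lambda$ and $|b|\le r_1$, then there is a function $\chi:\mathcal L(r_1)\to\mathbb R$ with $\chi(\gamma_b)=1$ that is additive under concatenation and invariant under free homotopies in $\mathcal L(r_1)$.*

*Proof.* Partition the unit sphere of $\mathbb R^m$ into $k_0=k_0(m)$ sets of diameter at most $1/4$. In each cone over one of these sets that meets $\Lambda\setminus\{0\}$, choose a shortest nonzero element of $\Lambda$. This gives $b_1=b,b_2,\dots,b_k$, with $k\le k_0$.

Give $\mathbb R^k$ the norm $\|\nu\|=\sum|\nu_j||b_j|$, and let $e_j$ be its standard basis. For $\nu\in\mathbb Z^k$ with $\|\nu\|\le r$, put
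$$\Phi(\nu)=(\nu_1b_1)*\dots*(\nu_kb_k).$$
Then $|\Phi(\nu)|\le2\|\nu\|$. By commutativity,
$$\Phi(\nu+\nu')=\Phi(\nu)*\Phi(\nu')\qquad\text{if }\|\nu\|+\|\nu'\|\le r. \tag{4.3}$$

*Generators.* Every $a\in\Lambda$ with $|a|\le r/4$ equals $\Phi(\nu)$ for some $\nu$ with $\|\nu\|\le2|a|$. Indeed, if $a\ne0$ lies in the cone of $b_j$, then $|a-b_j|\le|a|-\frac34|b_j|$. By (4.2),
$$|a*(-b_j)|\le|a|-\tfrac12|b_j|.$$
The assertion follows by induction over the finitely many values of $|a|$.

*Relations.* Put $\lambda=r/(100k_0)$. Call $\nu\in\mathbb Z^k$ a *relation* if $\|\nu\|\le\lambda$ and $\Phi(\nu)=0$. We claim that $e_1$ is not in the real span of the relations. Otherwise $e_1=\sum_it_i\nu^i$, with at most $k$ relations $\nu^i$ and with $t_i>0$. Rounding, in the spirit of the Steinitz lemma, gives integer vectors
$$y(t)=\sum_i\lfloor tt_i\rfloor\,\nu^i,\qquad\|y(t)-te_1\|\le k\lambda\le r/100.$$
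Choose an integer $l$ with $r/4\le l|b|\le r/2$. For $0\le t\le l$ we have $\|y(t)\|\le0.51r$, and each jump of $y$ is a sum of distinct $\nu^i$. By (4.3), $\Phi(y(t))=0$ throughout. Hence
$$lb=\Phi(le_1)=\Phi\big(le_1-y(l)\big)$$
has norm at most $r/50$. This contradicts the choice of $l$ and proves the claim.

Choose a linear functional $\xi$ on $\mathbb R^k$ that vanishes on all relations and has $\xi(e_1)=1$. Choose $r_1$ so that $|\langle\sigma\rangle|\le\lambda/6$ on $\mathcal L(r_1)$. For $\sigma\in\mathcal L(r_1)$, write $\langle\sigma\rangle=\Phi(\nu_\sigma)$ with $\|\nu_\sigma\|\le\lambda/3$, and set $\chi(\sigma)=\xi(\nu_\sigma)$.

Two choices of $\nu_\sigma$ differ by a relation, so $\chi$ is well defined and $\chi(\gamma_b)=1$. It is additive because $\nu_\sigma+\nu_\tau-\nu_{\sigma\tau}$ is a relation. Invariance follows from Proposition 4.2(b). $\square$

## 5. Proof of the main theorems

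**Proposition 5.1.** *There is a uniform $\ell_0\in(0,\delta)$ such that $\Lambda$ has no nonzero element of norm at most $\ell_0$.*

*Proof.* Put $\epsilon=r_1/100$. Suppose that a shortest nonzero $b\in\Lambda$ has $|b|\le\ell_0<\epsilon$. Let $\gamma=\gamma_b$, and take $\chi$ from Proposition 4.3.

*Step 1: the cycle $z$.* By Bishop–Gromov comparison on $M$ and compactness of the fiber, $P_{D_1}$ is covered by balls $B(u_j,\epsilon)$, $0\le j\le J$. Here $J$ is uniformly bounded, the centers lie in $P_{D_1}$, and $u_0$ is our base point.

Take smooth cutoffs $0\le\zeta_j\le1$, equal to $1$ on $B(u_j,\epsilon)$ and supported in $B(u_j,2\epsilon)$, with $|d\zeta_j|\le C$. The functions
$$\psi_j=\zeta_j\prod_{i<j}(1-\zeta_i)$$
form a partition of unity on $P_{D_1}$, with $|d\psi_j|\le C$ and $\psi_0=1$ near $\gamma$. Let $K$ be the nerve of the cover of $P_{D_1}$ by the sets $\{\psi_j>0\}$. Thus $\psi=(\psi_j)$ maps $P_{D_1}$ into $|K|\subset\mathbb R^{J+1}$.

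By (2.3), $\gamma$ bounds a smooth disk $h:\mathbb D\to P_{D_1}$. Triangulate $\mathbb D$, with the base point of $\gamma$ as a vertex, so finely that:

- each vertex $v$ has a label $j(v)$ such that $\psi_{j(v)}\circ h>0$ on its closed star;
- the image of the boundary of each triangle contracts through loops in $\mathcal L(\epsilon)$.

All boundary vertices have label $0$. So the sum over oriented triangles
$$z=\sum_{[v,w,x]}[j(v),j(w),j(x)]$$
is an integral $2$-cycle of $K$.

*Step 2: every real cocycle vanishes on $z$.* Let $c$ be an alternating $2$-cocycle on $K$. Its Whitney form $\sum_{i,j,k}c_{ijk}\,x_i\,dx_j\wedge dx_k$ has integral $c_{ijk}$ over $[i,j,k]$ and is closed on every simplex of $K$ [Wh57, Chapter IV]. The pullback
$$\Omega_c=\sum_{i,j,k}c_{ijk}\,\psi_i\,d\psi_j\wedge d\psi_k$$
is a smooth closed form with $|\Omega_c|\le C\max|c_{ijk}|$.

The linear homotopy from $\psi\circ h$ to the simplicial map $v\mapsto j(v)$ stays in $|K|$ and is fixed on $\partial\mathbb D$. By Stokes' theorem, $\int_{\mathbb D}h^*\Omega_c=c(z)$. By (2.3), $\Omega_c=d\alpha$ for a smooth $1$-form $\alpha$ on $P_{D_1}$. Corollary 3.3 now gives
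$$|c(z)|=\Big|\int_\gamma\alpha\Big|\le C\ell_0\max|c_{ijk}|. \tag{5.1}$$

There are only finitely many complexes with a bounded number of vertices, and the cocycle equations have integer coefficients. So the real $2$-cocycles of $K$ have a basis of integral cocycles with uniformly bounded entries. For a sufficiently small uniform $\ell_0$, (5.1) forces the integer $c(z)$ to vanish for each element of this basis. Hence
$$c(z)=0\quad\text{for every real 2-cocycle }c. \tag{5.2}$$

*Step 3: a cocycle that does not vanish on $z$.* We first note that $\chi$ is locally linear. Map a graph into $P$, with edges of length at most $4\epsilon$ and vertices within $6\epsilon$ of some $u_j$. Join $u_j$ to each vertex $y$ by a minimizing geodesic $s_y$. Give an edge $e$ from $y$ to $y'$ the weight $\chi(s_y\,e\,s_{y'}^{-1})$. By additivity and homotopy invariance, the weight changes sign with the orientation, and $\chi$ of a circuit with at most four edges is the sum of its weights. Thus, for a tetrahedron or a triangular prism of this size, *the values of $\chi$ on the oriented boundaries of the faces add up to zero*.

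For each edge $\{i,j\}$ of $K$, choose a path $\sigma_{ij}$ from $u_i$ to $u_j$ of length at most $4\epsilon$, with $\sigma_{ji}=\sigma_{ij}^{-1}$. Let $\sigma_{ii}$ be constant, and put
$$c_{ijk}=\chi(\sigma_{ij}\sigma_{jk}\sigma_{ki}).$$
This cochain is alternating, and the tetrahedron identity says that it is a cocycle.

For each vertex $v$ of $\mathbb D$, choose a path $\tau_v$ from $u_{j(v)}$ to $h(v)$ of length at most $2\epsilon$. For boundary vertices, take the initial arcs of $\gamma$, with the constant path at the base point. For an oriented edge $vw$, put
$$\theta(vw)=\chi\big(\tau_v\,h(vw)\,\tau_w^{-1}\,\sigma_{j(w)j(v)}\big)=-\theta(wv).$$
Since $\chi$ vanishes on the image of the boundary of a triangle $[v,w,x]$, the prism identity reads
$$\theta(vw)+\theta(wx)+\theta(xv)=-c_{j(v)j(w)j(x)}.$$

Sum over all triangles. The interior edges cancel. On each boundary edge except the last, the loop defining $\theta$ is an arc followed by its inverse, so $\theta=0$. On the last edge it is $\gamma$. Therefore
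$$-c(z)=\chi(\gamma)=1,$$
which contradicts (5.2). $\square$

*Proof of Theorem 1.3.* Suppose that $E_{u_0}(a)=E_{u_0}(a')$ with $|a|,|a'|<\ell_0/4$. The two radial curves form a loop $\sigma$ at $u_0$ with $|[\sigma]|\le\ell_0$. By Proposition 5.1 its lift is closed, and uniqueness of lifts gives $a=a'$.

Thus $E_{u_0}$ embeds $B_{\ell_0/4}$ in $P_1$, with Jacobian at least $2^{-m}$. Consequently
$$2^{-m}\,\mathrm{Vol}(B_{\ell_0/4})\le\mathrm{Vol}(P_1)\le\mathrm{Vol}(\mathrm{Spin}(n))\cdot\mathrm{Vol}_g\,B(p,1).\qquad\square$$

*Proof of Theorem 1.1.* The potential of a complete noncompact shrinker tends to $+\infty$ at infinity [CZ10, Theorem 1.1], so $f$ has a minimum point $p$. By (1.1), $|\nabla^2f|\le C(n,A)$. Hence $(M,g,f-f(p),p)\in\mathcal N(n,A',\frac12)$ with $A'=A'(n,A)$.

By (1.2), $f(p)=R(p)\le C(n,A)$, and so $f\le C(n,A)$ on $B(p,1)$. Theorem 1.3 gives
$$e^{\boldsymbol\mu(g)}\ge(4\pi)^{-n/2}e^{-C(n,A)}\,v(n,A',\tfrac12).\qquad\square$$
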